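\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cl}{clip}
\DeclareMathOperator{\Law}{Law}
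\DeclareMathOperator{\dv}{div}

\title[Bounded densities are compatible up to a constant]{Bounded densities are compatible up to a constant: Lipschitz particle representations on Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<\infty$. We show that all probability measures on a cube or a compact connected Riemannian manifold whose densities lie between two fixed positive constants can be coupled at once, so that every pair is coupled optimally for $W_p$ up to a constant factor. No continuity of the densities is assumed. In other words, the map sending a random variable in $L^p$ to its law has a Lipschitz right inverse on this class. As a consequence, the superposition principle for fractional Sobolev paths on Wasserstein spaces holds for such measures without the compatibility assumption and without loss of regularity. The same coupling gives adapted lifts of measure-valued processes and lifts of Sobolev maps of several variables. In dimension at least two, the result fails if either density bound is removed, and it fails for $p=1$ and $p=\infty$.
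\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Problem formulation and main results}
Let $(\X,d)$ be a compact metric space, $P(\X)$ the set of its Borel probability measures, and $W_p$ the $p$-Wasserstein distance. A \emph{lift} of a curve $(\mu_t)_{t\in I}$ in $P(\X)$, where $I=[0,1]$, is a probability measure $\pi$ on $C(I;\X)$ whose marginal at each time $t$ is $\mu_t$. A superposition principle asserts that a regular curve of measures has a lift on paths of the same regularity. For $p$-absolutely continuous curves this is due to Ambrosio--Gigli--Savar\'e \cite{AGS} and Lisini \cite{Lisini}.

Abedi \cite{Abedi1,Abedi2}, motivated by stochastic Fokker--Planck equations and filtering, studied the question for the fractional energy
\[
|\gamma|_{W^{\alpha,p}}^p\coloneqq\iint_{I^2}\frac{d(\gamma_s,\gamma_t)^p}{|t-s|^{1+\alpha p}}\dd s\dd t,\qquad \tfrac1p<\alpha<1 .
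\]
On a complete, locally compact length space, he proved that a curve of finite energy has a lift with $\int|\gamma|^p_{W^{\alpha,p}}\dd\pi=|\mu|^p_{W^{\alpha,p}}$ exactly when the family $(\mu_t)$ is \emph{compatible}. This means that each finite subfamily has a multi-coupling in which all pairs are optimally coupled. He also found an incompatible curve of atomic measures with no lift of finite energy, and asked for other conditions that guarantee one. Compatibility is automatic on the line, but it is very rigid in higher dimensions. We therefore consider a quantitative version.

\begin{problem}\label{prob}
Given $\mathcal M\subset P(\X)$, find a constant $K$ and random variables $(T_\mu)_{\mu\in\mathcal M}$ on one probability space such that $\Law(T_\mu)=\mu$ and
\begin{equation}\label{eq:K}
\E\big[d(T_\mu,T_\nu)^p\big]\le K^p\,W_p^p(\mu,\nu)\qquad\text{for all }\mu,\nu\in\mathcal M .
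\end{equation}
\end{problem}

A solution with $K=1$ implies compatibility. A solution with any $K$ lifts all sufficiently regular curves in $\mathcal M$ by the single formula $t\mapsto T_{\mu_t}$. Versions of Problem~\ref{prob} have been studied from several directions.
\begin{itemize}[leftmargin=20pt]
\item[-] \emph{Simultaneous couplings.} Problem~\ref{prob} is the pairwise multi-marginal transport problem of Li--Anantharam \cite{LA}; see also Angel--Spinka \cite{AS}. For the class of all measures on $\R^D$, $D\ge2$, and the cost $|x-y|^q$, it is solvable if and only if $q<1$ \cite{LA}.
\item[-] \emph{Optimal maps from a fixed source.} These depend on the target only in a H\"older way in general \cite{Gigli,DM}. For arbitrary bounded targets the sharp exponent with respect to $W_2$ is $1/3$ \cite{OA,WW}. Lipschitz dependence is known when a Brenier potential is regular \cite{BM}, for instance for positive H\"older densities on smooth uniformly convex domains \cite{CDK}. The Kim--Milman map is nearly Lipschitz stable when one of the targets is regular \cite{CEP}.
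\item[-] \emph{Linear embeddings.} For densities bounded above and below, $W_2$ is comparable to the $\dot H^{-1}$ distance \cite{Peyre}. This embeds the class in a Hilbert space, but not by random variables with the prescribed laws.
\item[-] \emph{Random maps.} The representation of a continuous family of measures by a random continuous map goes back to Blumenthal--Corson \cite{BC}. Jost--Kell--Rodrigues \cite{JKR} construct such maps for families of regular positive densities.
\end{itemize}

We solve Problem~\ref{prob} for merely measurable densities. Call $\X$ \emph{admissible} if it is bi-Lipschitz homeomorphic to a compact connected smooth Riemannian manifold, with or without boundary. Tori, spheres, cubes and convex bodies are examples. Let $\m$ be the normalized Hausdorff measure of $\X$, and for $\Lambda\ge1$ put
\[
\mathcal D_\Lambda\coloneqq\{\mu\in P(\X):\ \Lambda^{-1}\m\le\mu\le\Lambda\m\}.
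\]

\begin{theorem}[Compatibility up to a constant]\label{thm:main}
Let $\X$ be admissible, $\Lambda\ge1$ and $1<p<\infty$. There are a constant $K=K(\X,\Lambda,p)$ and a Borel map $\mathcal D_\Lambda\times[0,1]\ni(\mu,\omega)\mapsto T_\mu(\omega)\in\X$ such that $(T_\mu)_\#\mathrm{Leb}=\mu$ and
\[
W_p^p(\mu,\nu)\le\int_0^1d\big(T_\mu(\omega),T_\nu(\omega)\big)^p\dd\omega\le K^p\,W_p^p(\mu,\nu)\qquad\text{for all }\mu,\nu\in\mathcal D_\Lambda .
\]
\end{theorem}

Thus transport maps from a fixed source give a bi-Lipschitz linearization of $(\mathcal D_\Lambda,W_p)$. The three corollaries below use the same $\X$, $\Lambda$, $p$ and $K$. Curves in $W^{\alpha,p}$ are always taken to be continuous. The first corollary answers the question from \cite{Abedi1} for this class.

\begin{corollary}[Fractional superposition principle]\label{cor:paths}
Let $1/p<\alpha<1$, and let $(\mu_t)_{t\in I}$ be a curve in $(\mathcal D_\Lambda,W_p)$ with $|\mu|_{W^{\alpha,p}}<\infty$. Then it has a lift $\pi$ such that
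\begin{equation}\label{eq:lift}
\int d(\gamma_s,\gamma_t)^p\dd\pi(\gamma)\le K^pW_p^p(\mu_s,\mu_t)\qquad\text{for all }s,t\in I .
\end{equation}
Moreover, an energy-minimizing lift exists, and
\[
|\mu|^p_{W^{\alpha,p}}\le\min_{\pi\text{ lift of }(\mu_t)}\int|\gamma|^p_{W^{\alpha,p}}\dd\pi(\gamma)\le K^p|\mu|^p_{W^{\alpha,p}} .
\]
\end{corollary}

In particular, a curve in $\mathcal D_\Lambda$ that is H\"older continuous of order greater than $1/p$ is the curve of marginals of a process satisfying Kolmogorov's criterion with the same exponent. Since the particle at time $t$ depends only on $\mu_t$, the lift is also causal.

\begin{corollary}[Adapted lifts]\label{cor:adapted}
Let $(\mu_t)$ be a measure-valued process on $(\Omega,\F,\Pb)$ whose paths almost surely satisfy the assumptions of Corollary~\ref{cor:paths}. On an extension of this space, let $U$ be uniform on $[0,1]$ and independent of $\F$. Then $t\mapsto T_{\mu_t}(U)$ has a continuous modification $X$, and almost surely
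\[
\Law(X_t\mid\F)=\mu_t,\qquad \E\big[|X|^p_{W^{\alpha,p}}\mid\F\big]\le K^p|\mu|^p_{W^{\alpha,p}} .
\]
\end{corollary}

For maps of several variables, the exact superposition principle fails even for the Dirichlet energy, as shown by Lavenant \cite{Lav1,Lav2}. In $\mathcal D_\Lambda$ it holds up to a constant.

\begin{corollary}[Sobolev maps]\label{cor:sobolev}
Let $\X$ be a convex body, $O\subset\R^k$ bounded and open, and $x\mapsto\mu_x$ a Borel map from $O$ to $\mathcal D_\Lambda$. Assume that
\[
\mathcal E(\mu)\coloneqq\sum_{i=1}^k\sup_{h>0}\int_{\{x:\,[x,x+he_i]\subset O\}}\frac{W_p^p(\mu_{x+he_i},\mu_x)}{h^p}\dd x<\infty .
\]
Then $X(x)\coloneqq T_{\mu_x}$ is a random element of $W^{1,p}(O;\X)$ with $\Law(X(x))=\mu_x$ and $\E\sum_i\|\partial_iX\|^p_{L^p(O)}\le K^p\mathcal E(\mu)$.
\end{corollary}

Neither the density bounds nor the restriction on $p$ can be removed from Theorem~\ref{thm:main}.

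\begin{proposition}[Sharpness]\label{prop:sharp}
Let $\X=\T^D$ with $D\ge2$. Problem~\ref{prob} has no solution in each of the following cases:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $1<p<\infty$ and $\mathcal M=\{\mu\le2\m\}$;
\item $1<p<\infty$ and $\mathcal M=\{\mu\ge\m/2\}$;
\item $p=1$ and $\mathcal M=\mathcal D_\Lambda$ with any $\Lambda>1$;
\item $p=\infty$, with an essential supremum in \eqref{eq:K}, and $\mathcal M=\mathcal D_\Lambda$ with any $\Lambda>1$.
\end{enumerate}
\end{proposition}

\begin{remark}
We make no claim about the stability of optimal maps on $\mathcal D_\Lambda$; our maps are built differently. The constant $K$ depends on the dimension, and we have not tried to optimize it.
\end{remark}

\subsection{Idea of the construction}
One can sample a measure by a walk with geometrically shrinking Gaussian steps, each tilted by the density smoothed at the current scale. This is a discrete form of the F\"ollmer process, or of stochastic localization \cite{Follmer,Eldan,MS}. When the density is perturbed, a displacement created at one scale is amplified by all later steps. The natural bound on the amplification is exponential in the sum $Q$ of the squared oscillations of the density seen along the walk. For bounded densities $Q$ is rarely large, but not rarely enough to pay for this bound.

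We therefore stop the walk when $Q$ reaches a large level $L$, as in the corona constructions of harmonic analysis. We restart it at a point selected by a Poisson race, a device from \cite{LE,LA}. For most outcomes the winner of the race does not move under a small perturbation, so the accumulated displacement is erased. It is carried instead by the few particles for which the race is nearly tied.

The main new idea is to \emph{switch off the tilt for these particles} until the next restart, and to tilt the other particles slightly more so that the law remains exact. One stage then multiplies an incoming displacement by a factor whose moments do not depend on $L$. A further stage is needed only with probability $O(1/L)$. For large $L$ this gives a contraction.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects estimates for Gaussian averages, Gaussian transport and martingales. Section~\ref{sec:main} contains the construction and the proofs of Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:counter} proves Proposition~\ref{prop:sharp}.

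\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Fix $D\ge1$, $\Lambda\ge1$ and $1<p<\infty$, and let $p'$ be the conjugate exponent. Functions on $\T^D$ are regarded as periodic functions on $\R^D$. We set
\[
\mathcal B\coloneqq\{f:\T^D\to[\Lambda^{-1},\Lambda]\text{ Borel}\},\qquad
\|\phi\|_{-1,p}\coloneqq\sup\Big\{\int_{\T^D}\phi\psi:\ \psi\in C^\infty,\ \|\psi\|_{W^{1,p'}}\le1\Big\}.
\]
We write $\N$ for the standard Gaussian measure and $\cl(t)\coloneqq\min\{\max\{t,0\},1\}$.

The positive constants $c,C$ depend only on $(D,\Lambda,p)$. The construction has two further parameters, $L\ge1$ and $J\in\mathbb N$. Constants that depend on $L$ are written $C_L$, and no constant depends on $J$. The symbol $\poly(y)$ stands for $C(1+|y|)^C$. A nonnegative random variable is \emph{tame} if each of its moments is bounded in terms of $(D,\Lambda,p)$ and the order of the moment only.

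All estimates are made along a segment $f=f_\theta=(1-\theta)f_0+\theta f_1$ in $\mathcal B$, with $\theta\in[0,1]$. A dot denotes the derivative in $\theta$. The quantities we differentiate are almost surely Lipschitz in $\theta$, and bounds on their derivatives hold almost surely for almost every $\theta$. Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. Hence discrete choices, such as the value of a stopping time or the index attaining a maximum, can be frozen when differentiating.

\subsection{Gaussian averages}
For $z=(x,r)\in\mathbb H\coloneqq\R^D\times(0,\infty)$, let $g_z$ be the Gaussian density with mean $x$ and covariance $r^2\mathrm{Id}$. We call $r$ the \emph{scale} of $z$. Put
\[
u_\phi(z)\coloneqq\int_{\R^D}\phi\,g_z,\qquad u\coloneqq u_f,\qquad \rho_z=\rho^f_z\coloneqq\frac{f\,g_z}{u(z)} .
\]
Thus $\rho_z$ is a probability density with $\Lambda^{-2}g_z\le\rho_z\le\Lambda^2g_z$. With $m\coloneqq D+2$ and $u_{\nabla\phi}\coloneqq\nabla_xu_\phi$, define
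\[
[\phi]_z\coloneqq r\int_{\R^D}\frac{|u_\phi(x+ry,r/8)|}{(1+|y|)^{m}}\dd y,\qquad
\Delta(z)\coloneqq[\nabla f]_z,\qquad\Gamma(z)\coloneqq[\dot f]_z+r[\nabla\dot f]_z .
\]
Here $\Delta$ measures the oscillation of $f$ near $z$, and $\Gamma$ measures the displacement that the perturbation $\dot f$ creates there.

\begin{lemma}\label{lem:local}
Let $z=(x,r)$ and $z'=(x',r')$ with $r/4\le r'\le r$, and let $k\ge0$. Then $r^k|\nabla_z^ku(z')|\le C_k$, and
\[
r^{k+1}|\nabla_x^{k+1}u(z')|\le C_k\Big(1+\frac{|x'-x|}r\Big)^m\Delta(z),\qquad
r^{k+1}|\nabla_x^{k}u_{\dot f}(z')|\le C_k\Big(1+\frac{|x'-x|}r\Big)^m\Gamma(z).
\]
Moreover, $\Delta\le C$, $\Gamma(z)\le Cr$, and $\Gamma(x,r)\le C\Gamma(x',r)$ if $|x-x'|\le r$. Along a Lipschitz curve $z=z(\theta)$,
\begin{equation}\label{eq:Deltadot}
r\,\Big|\frac{\mathrm d}{\mathrm d\theta}\Delta(z)\Big|\le C|\dot z|+\Gamma(z).
\end{equation}
\end{lemma}

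\begin{proof}
The bounds on $\nabla^k_zu$, $\Delta$ and $\Gamma$ follow from $|f|,|\dot f|\le\Lambda$. For the two displayed bounds, write $u_\phi(\cdot,r')$ as the convolution of $u_\phi(\cdot,r/8)$ with a Gaussian of width comparable to $r$. The $k$-th derivatives of this Gaussian are at most $C_kr^{-D-k}(1+|\cdot|/r)^{-m}$. Now use $1+|a|\le(1+|b|)(1+|a-b|)$. The same inequality compares $\Gamma(x,r)$ with $\Gamma(x',r)$. For \eqref{eq:Deltadot}, differentiate under the integral. The derivative in $r$ produces a factor $1+|y|$, which is harmless because $m=D+2$.
\end{proof}

\begin{lemma}\label{lem:square}
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item The function $\mathcal S(x)\coloneqq\big(\sum_{i\ge0}\sup_{2^{-i-1}<r\le2^{-i}}\Gamma(x,r)^2\big)^{1/2}$ satisfies $\|\mathcal S\|_{L^p(\T^D)}\le C\|\dot f\|_{-1,p}$.
\item If $(x_0,r_0)\in\mathbb H$, $r_n=2^{-n}r_0$ and $s_n^2=r_0^2-r_n^2$, then $\sum_{n\ge1}\int\Delta(x,r_n)^2g_{(x_0,s_n)}(x)\dd x\le C$.
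\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\phi_i\coloneqq2^{-i}u_{\dot f}(\cdot,2^{-i-5})$. The convolution argument of Lemma~\ref{lem:local} gives $\Gamma(\cdot,r)\le C\,M\phi_i$ for $2^{-i-1}<r\le2^{-i}$, where $M$ is the Hardy--Littlewood maximal operator. By the Fefferman--Stein vector-valued maximal inequality \cite[Chapter II]{Stein2},
\[
\|\mathcal S\|_p\le C\Big\|\Big(\sum_i|\phi_i|^2\Big)^{1/2}\Big\|_p\le C\|\dot f\|_{-1,p}.
\]
The second step is the Littlewood--Paley inequality. It follows from Khintchine's inequality, because the multipliers $\sum_i\pm2^{-i}(1+|\xi|^2)^{1/2}\exp(-2\pi^24^{-i-5}|\xi|^2)$ satisfy Mikhlin's condition uniformly in the signs.

(ii) By Cauchy--Schwarz, and since $s_n$ is comparable to $r_0$, the $n$-th term is at most
\[
C\int r_0^{-D}\big(1+|x-x_0|/r_0\big)^{-m}\,r_n^2\,|\nabla_xu(x,r_n/8)|^2\dd x .
\]
Tile $\R^D$ by cubes $R$ of side $r_0$. It suffices to prove the Carleson estimate
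\[
\sum_n\int_Rr_n^2|\nabla_xu(x,r_n/8)|^2\dd x\le Cr_0^D .
\]
Split $f=f\one_{3R}+f\one_{(3R)^c}$. Plancherel's theorem handles the first part. The second part contributes at most $C2^{-n}$ to $r_n|\nabla_xu(x,r_n/8)|$ on $R$.
\end{proof}

\subsection{Transport to a tilted Gaussian}
We use the heat flow map of Kim and Milman \cite{KM}, but only for very regular tilts. Put $\|\phi\|_*\coloneqq\sup_y(1+|y|)^{-m}|\phi(y)|$.

\begin{lemma}\label{lem:KM}
To each smooth $h:\R^D\to[(2\Lambda)^{-1},2\Lambda]$ with $|\nabla h|+|\nabla^2h|\le C$ one can associate a diffeomorphism $\Phi_h$ that maps $\N$ to $h\N/\int h\dd\N$. It is the identity if $h$ is constant. It satisfies $|\Phi_h(y)-y|\le C$, and $\Phi_h$ and $\Phi_h^{-1}$ are $C$-Lipschitz. If $h$ depends smoothly on a parameter, with derivative $\partial$, and $\|\partial h\|_*$, $\|\nabla\partial h\|_*$ are locally bounded in the parameter, then $\Phi_h$ is $C^1$ in the parameter and
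\begin{equation}\label{eq:KM}
|\partial\Phi_h(y)|+|\partial\Phi_h^{-1}(y)|\le\poly(y)\big(\|\nabla\partial h\|_*+\|\nabla h\|_*\|\partial h\|_*\big).
\end{equation}
\end{lemma}

\begin{proof}
For $s\in[0,1]$ let $O_s\phi(y)\coloneqq\int\phi(sy+\sqrt{1-s^2}\,y')\dd\N(y')$ and $b_s\coloneqq O_s\nabla h/O_sh$. The Ornstein--Uhlenbeck equation reads $\partial_s(O_sh\,\N)+\dv(b_s\,O_sh\,\N)=0$. The field $b_s$ is bounded and Lipschitz, uniformly in $s$. Let $\Phi_h$ be its flow from time $0$ to time $1$. This gives all claims except \eqref{eq:KM}. That bound follows from Gronwall's lemma, the identity
\[
\partial b_s=\frac{O_s\nabla\partial h}{O_sh}-\frac{O_s\nabla h\;O_s\partial h}{(O_sh)^2},
\]
and $\|O_s\phi\|_*\le C\|\phi\|_*$.
\end{proof}

\subsection{Martingale inequalities}
Let $(\F_n)$ be a filtration. Let $G_n$ be standard Gaussian, $\F_{n+1}$-measurable and independent of $\F_n$, and let $e_n\ge0$ be $\F_n$-measurable. If $d_n$ is $\F_{n+1}$-measurable, $\E[d_n|\F_n]=0$ and $|d_n|\le e_n\poly(G_n)$, then
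\begin{equation}\label{eq:BDG}
\Big\|\max_n\Big|\sum_{k\le n}d_k\Big|\Big\|_p+\big\|\max_ne_n\poly(G_n)\big\|_p\le C\Big\|\Big(\sum_ne_n^2\Big)^{1/2}\Big\|_p .
\end{equation}
Indeed, by the Burkholder--Davis--Gundy inequality the left side is at most $C\|(\sum Y_n)^{1/2}\|_p$, where $Y_n=e_n^2\poly(G_n)^2$. For nonnegative $\F_{n+1}$-measurable $Y_n$ and $s>0$ one has \cite{Burkholder}
\[
\E\Big(\sum Y_n\Big)^s\le C_s\,\E\Big(\sum\E[Y_n|\F_n]\Big)^s+C_s\one_{\{s>1\}}\sum\E Y_n^s ,
\]
and we take $s=p/2$. We also use Stein's inequality \cite[Chapter IV]{Stein1}: for every filtration and arbitrary random variables $Y_n$,
\begin{equation}\label{eq:Stein}
\Big\|\Big(\sum_n|\E[Y_n|\F_n]|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_n|Y_n|^2\Big)^{1/2}\Big\|_p .
\end{equation}

\section{Main results}\label{sec:main}

The core of the paper is the following statement, which we prove in Sections~\ref{sec:restart}--\ref{sec:iteration}.

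\begin{theorem}\label{thm:core}
For every $J\in\mathbb N$ there are $\R^D$-valued random variables $(X^J_f)_{f\in\mathcal B}$ on one probability space such that
\[
W_1\big(\Law(X_f^J),\rho^f_{(0,1)}\big)\le C2^{-J},\qquad\|X^J_{f_1}-X^J_{f_0}\|_p\le C\|f_1-f_0\|_{-1,p}.
\]
\end{theorem}

We first construct one \emph{stage}. This is a random map $z\mapsto Z$ of $\mathbb H$, depending on $f$, with $\E\rho_Z=\rho_z$. It consists of a restart followed by a stopped walk. Throughout, $\varepsilon\coloneqq1/(8\Lambda^2)$.

\subsection{The restart}\label{sec:restart}
Let $\Pi$ be a Poisson process on $(0,\infty)\times\mathbb H$ with Lebesgue intensity.

\begin{lemma}\label{lem:restart}
There is a rule that assigns to $z=(x,r)\in\mathbb H$, $f\in\mathcal B$ and $\Pi$ a point $z_0=(x_0,r_0)$ and a number $\beta\in[0,1]$ with the following properties.
\begin{enumerate}[label=(\roman*),font=\normalfont]
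\item $r/4<r_0<r/2$, the ratio $|x_0-x|/r$ is tame, and $\E\rho_{z_0}=\rho_z$.
\item $\beta$ is independent of $z_0$, its law does not depend on $(z,f)$, and $\Pb(\beta>0)\le2\varepsilon$.
\item If $z=z(\theta)$ is a deterministic Lipschitz curve and $f=f_\theta$, then $(z_0,\beta)$ is almost surely Lipschitz in $\theta$. We have $\dot z_0=0$ on $\{\beta<1\}$, and for a tame $\Xi_0$,
\[
|\dot z_0|+r_0|\dot\beta|\le\Xi_0\big(|\dot z|+\Gamma(z)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1 (Gaussian coordinates).} Let $v(t)\coloneqq\frac38+\frac{t}{8\sqrt{1+t^2}}$, an increasing diffeomorphism of $\R$ onto $(\frac14,\frac12)$. For $(t,y)\in\R\times\R^D$ put
\[
r'\coloneqq rv(t),\qquad s\coloneqq\sqrt{r^2-r'^2},\qquad h\coloneqq u(x+s\,\cdot\,,r'),\qquad\Psi(t,y)\coloneqq(x+s\Phi_h(y),r').
\]
Then $\Psi$ is a diffeomorphism onto the slab $\R^D\times(r/4,r/2)$. It maps the standard Gaussian measure on $\R^{1+D}$ to the density
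\[
k(x',r')=\frac{e^{-t^2/2}}{\sqrt{2\pi}\,r\,v'(t)}\;g_{(x,s)}(x')\;\frac{u(x',r')}{u(z)},\qquad t=v^{-1}(r'/r).
\]
We extend $k$ by zero outside the slab. The extension is smooth in $(x',r',z,\theta)$. Since $s^2+r'^2=r^2$, we have $\int\rho_{z'}k(z')\dd z'=\rho_z$.

Let $\eta\coloneqq|\dot z|+\Gamma(z)$. For $Y\in\R^{1+D}$ and $z'=\Psi(Y)$ we claim that
\begin{equation}\label{eq:Psi}
\begin{gathered}
|\nabla\Psi(Y)|\le r\poly(Y),\qquad|\dot\Psi(Y)|\le\eta\poly(Y),\\
r\,|\partial_\theta\Psi^{-1}(z')|+r\,|\partial_\theta\log k(z')|\le\eta\poly(Y),
\end{gathered}
\end{equation}
where $z'$ is held fixed in the second line. Indeed, $1/v'$ and $v''/v'$ grow at most polynomially, $s$ is comparable to $r$, and $|x'-x|\le Cr(1+|y|)$. By Lemma~\ref{lem:local}, $r\|\dot h\|_*+r\|\nabla\dot h\|_*\le C\eta$, whether $t$ or $r'$ is held fixed, and $\|\partial_th\|_*+\|\nabla\partial_th\|_*\le C$. The same lemma gives $r|\partial_\theta u(z')|\le\eta\poly(y)$ and $r|\frac{\mathrm d}{\mathrm d\theta}u(z)|\le C\eta$. Now \eqref{eq:Psi} follows from the chain rule and Lemma~\ref{lem:KM}.

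\textbf{Step 2 (the race).} Write $\Pi=\{(E_i,\mathsf z_i)\}$. For the points with $k(\mathsf z_i)>0$ put $R_i\coloneqq E_i/k(\mathsf z_i)$ and $Y_i\coloneqq\Psi^{-1}(\mathsf z_i)$. By the mapping theorem, the scores $R_i$ form a unit-rate Poisson process on $(0,\infty)$. The marks $Y_i$ are independent standard Gaussians, independent of the scores. Let $R'\le R''$ be the two smallest scores, and define
\[
c_i\coloneqq\cl\Big(1-\frac{R_i/R'-1}{\varepsilon}\Big),\qquad
\bar Y\coloneqq\frac{\sum_ic_iY_i}{(\sum_ic_i^2)^{1/2}},\qquad
z_0\coloneqq\Psi(\bar Y),\qquad
\beta\coloneqq\cl\Big(2-\frac{R''/R'-1}{\varepsilon}\Big).
\]
Given the scores, $\bar Y$ is standard Gaussian. So $z_0$ has density $k$ and is independent of $\beta$. The ratio $R'/R''$ is uniform on $[0,1]$. This proves (i) and (ii).

\textbf{Step 3 (dependence on $\theta$).} The function $\sup_\theta k$ is integrable on $\mathbb H$. Hence only finitely many points of $\Pi$ ever have a score below a given bound. Near each $\theta$, the pair $(z_0,\beta)$ is therefore computed from finitely many points with bounded scores, and it is Lipschitz there.

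If $\beta<1$, then $R''>(1+\varepsilon)R'$ and only the winner has a nonzero weight. In that case $z_0$ is the point $\mathsf z_i$ of the winner, which is locally constant in $\theta$.

In general, only the indices in $\mathcal I\coloneqq\{i:R_i\le(1+2\varepsilon)R'\}$ affect the derivatives. By \eqref{eq:Psi}, $r|\dot R_i|/R_i+r|\dot Y_i|\le\eta\poly(Y_i)$. Since $\sum c_i^2\ge1$, the chain rule and \eqref{eq:Psi} give (iii) with
\[
\Xi_0=C\Big(\sum_{i\in\mathcal I}(1+|Y_i|)\Big)^C .
\]
Given the exponential variable $R'$, the number $|\mathcal I|-1$ is Poisson with mean $2\varepsilon R'$. So $\Xi_0$ is tame.
\end{proof}

\subsection{The stopped walk}\label{sec:walk}
Let $G_0,\dots,G_J$ be standard Gaussians in $\R^D$, independent of each other and of $\Pi$. Put $\F_n\coloneqq\sigma(\Pi,G_0,\dots,G_{n-1})$. With $(z_0,\beta)$ from Lemma~\ref{lem:restart}, set
\[
r_n\coloneqq2^{-n}r_0,\qquad\sigma_n\coloneqq\tfrac{\sqrt3}2r_n,\qquad\kappa_n\coloneqq\cl(2-2^{n+1}\beta),\qquad a_n\coloneqq\frac{\kappa_n}{\E\kappa_n}.
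\]
The number $a_n$ is the strength of the tilt at step $n$. It has mean one, and it vanishes as soon as $2^{-n}\le\beta$. In particular, all $a_n$ vanish when $\beta=1$.

We define $z_n=(x_n,r_n)$ and numbers $N_n$ recursively, starting from $z_0$ and $N_0\coloneqq u(z_0)$. For $\lambda\in[0,1]$, a step of size $\lambda$ from $z_n$ is given by
\begin{equation}\label{eq:step}
\begin{aligned}
r_n(\lambda)&\coloneqq\sqrt{r_n^2-\lambda^2\sigma_n^2},\\
h_{n,\lambda}(y)&\coloneqq N_n+a_n\big(u(x_n+\lambda\sigma_ny,r_n(\lambda))-u(z_n)\big),\\
z_n(\lambda)&\coloneqq\big(x_n+\lambda\sigma_n\Phi_{h_{n,\lambda}}(G_n),\,r_n(\lambda)\big).
\end{aligned}
\end{equation}
Then we put $z_{n+1}\coloneqq z_n(1)$ and $N_{n+1}\coloneqq N_n+a_n(u(z_{n+1})-u(z_n))$. Note that $z_n(0)=z_n$ and $\int h_{n,\lambda}\dd\N=N_n$.

Let us check that Lemma~\ref{lem:KM} applies. With $a_{-1}\coloneqq1$, summation by parts gives
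\begin{equation}\label{eq:Abel}
h_{n,\lambda}(y)=\sum_{k=0}^n(a_{k-1}-a_k)\,u(z_k)+a_n\,u(x_n+\lambda\sigma_ny,r_n(\lambda)).
\end{equation}
The coefficients add up to $1$. Put $\kappa_{-1}\coloneqq1$. Since $\kappa_k$ is nonincreasing in $k$, we have $a_k-a_{k-1}\le1/\E\kappa_k-1/\E\kappa_{k-1}$. Also $\E\kappa_k\ge1-2\varepsilon$. So the negative coefficients have total size at most $4\varepsilon$, and
\begin{equation}\label{eq:hbounds}
(2\Lambda)^{-1}\le h_{n,\lambda},\,N_n\le2\Lambda,\qquad a_n\le2,\qquad\sum_k|a_{k-1}-a_k|\le C .
\end{equation}
The required bounds on $\nabla h_{n,\lambda}$ and $\nabla^2h_{n,\lambda}$ come from Lemma~\ref{lem:local}.

Next we stop the walk in a way that is Lipschitz in $\theta$. Write $\Delta_n\coloneqq\Delta(z_n)$ and define
\[
Q_n\coloneqq\sum_{k\le n}\Delta_k^2,\qquad\ell_n\coloneqq\max_{k\le n}\,r_k\cl(Q_k-L),\qquad\lambda_n\coloneqq\cl\Big(2-\frac{2\ell_n}{r_n}\Big)\ \ (n<J),\qquad\lambda_J\coloneqq0 .
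\]
The outcome of the stage is
\[
Z\coloneqq z_\tau(\lambda_\tau),\qquad\text{where }\tau\coloneqq\min\{n:\lambda_n<1\}.
\]
This $\tau$ is a stopping time for $(\F_n)$. If $\tau<J$, then $\ell_\tau>r_\tau/2$, and hence $\lambda_n=0$ for all $n>\tau$. Therefore
\[
Z=z_0+\sum_{n\le J}\big(z_n(\lambda_n)-z_n\big).
\]
This formula shows that $Z$ is almost surely Lipschitz in $\theta$ in the setting of Lemma~\ref{lem:restart}(iii). For $n<\tau$ we have $\ell_n\le r_n/2$, so $Q_n\le L+\frac12$. Thus
\begin{equation}\label{eq:Qtau}
Q_\tau\le L+C .
\end{equation}

\begin{lemma}[Law of one stage]\label{lem:law}
We have $\E\rho_Z=\rho_z$, and $\E[\rho_Z|\F_n]\ge c\,g_{z_n}$ on $\{n\le\tau\}$. The ratio $|Z-z|/r$ is tame, and $\Pb(\tau<J)\le C/L$.
\end{lemma}

\begin{proof}
Fix $z_0$. The \emph{reference walk} is obtained by replacing $\Phi_{h_{n,\lambda}}(G_n)$ with $G_n$ in \eqref{eq:step}, keeping the same stopping rule. This rule involves only $f$ and the visited points. So the law of the reference walk does not depend on $\beta$. Along this walk $g_{z_n}(y)$ is a martingale for every $y$, including at the last, partial step.

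Given $\beta$ and the past, the $n$-th normalized increment of our stopped walk has density $h_{n,\lambda_n}/N_n$ with respect to $\N$. The product of these densities telescopes. Hence, given $(z_0,\beta)$, the stopped path has density $N_*/u(z_0)$ with respect to the reference law, where
\[
N_*\coloneqq u(z_0)+\sum_{n\le\tau}a_n\big(u(z_n(\lambda_n))-u(z_n)\big).
\]
Now $\beta$ is independent of $z_0$ and $\E a_n=1$. Averaging over $\beta$ therefore turns this density into $u(Z)/u(z_0)$, and
\[
\E[\rho_Z\mid z_0]=\frac{f\,\E^{\mathrm{ref}}[g_Z]}{u(z_0)}=\rho_{z_0}.
\]
Together with Lemma~\ref{lem:restart}(i), this gives $\E\rho_Z=\rho_z$.

Given $\F_n$, on $\{n\le\tau\}$, the rest of the path has density $N_*/N_n$ with respect to the reference law. This density is at least $c$ by \eqref{eq:hbounds}. Since $\rho_Z\ge cg_Z$, the second claim follows. The third follows from Lemma~\ref{lem:restart}(i) and $|Z-z_0|\le C\sum_nr_n(1+|G_n|)$.

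Finally, given $(z_0,\beta)$, the first $n$ steps of the unstopped walk have density $N_n/N_0\le C$ with respect to Gaussian steps. So $\E Q_J\le C$ by Lemma~\ref{lem:square}(ii). Since $\tau<J$ forces $Q_J>L$, Markov's inequality gives the last claim.
\end{proof}

\subsection{Sensitivity of one stage}
Put $\Gamma_n\coloneqq\Gamma(z_n)$ and $S_n\coloneqq(\sum_{k\le n}\Gamma_k^2)^{1/2}$. We first vary $f=f_\theta$ while keeping $(z_0,\beta)$ \emph{frozen}. Denote this partial derivative by $\partial$, and put $\zeta_n\coloneqq\partial x_n$ and $\bar\zeta_n\coloneqq\max_{k\le n}|\zeta_k|$.

\begin{lemma}\label{lem:frozen}
We have $\|\bar\zeta_\tau\|_p\le C_L\|S_\tau\|_p$.
\end{lemma}

\begin{proof}
We work conditionally on $\Pi$. Write $h_n\coloneqq h_{n,1}$, let $\nabla u$ denote the gradient in $x$, and set
\[
e_n\coloneqq\Delta_n(\bar\zeta_n+S_n)+\Gamma_n .
\]
This variable is $\F_n$-measurable.

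\textbf{Step 1 (one increment).} For $k\le n$, Lemma~\ref{lem:local} gives $r_n|\partial(u(z_k))|\le C(|\zeta_k|+\Gamma_k)$. Using \eqref{eq:Abel}, \eqref{eq:hbounds} and Lemma~\ref{lem:local} again, we obtain
\begin{equation}\label{eq:hn}
\begin{gathered}
\|\nabla h_n\|_*\le C\Delta_n,\qquad r_n\|\nabla\partial h_n\|_*\le C(\Delta_n|\zeta_n|+\Gamma_n),\\
r_n\|\partial h_n\|_*+r_n|\partial N_n|\le C(\bar\zeta_n+S_n).
\end{gathered}
\end{equation}
By \eqref{eq:KM}, it follows that
\begin{equation}\label{eq:incr}
|\zeta_{n+1}-\zeta_n|\le e_n\poly(G_n).
\end{equation}
In particular, $\bar\zeta_J$ has finite moments.

\textbf{Step 2 (a martingale).} Let $V_n\coloneqq\nabla u(z_n)/N_n$. The normalized increment has density $h_n/N_n$, and $N_{n+1}$ is the value of $h_n$ at this increment. Hence
\[
\E[V_{n+1}|\F_n]=\frac1{N_n}\int\nabla u(x_n+\sigma_ny,r_{n+1})\dd\N(y)=V_n .
\]
Gaussian integration by parts gives
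\[
\E[x_{n+1}-x_n|\F_n]=\frac{\sigma_n}{N_n}\int\nabla h_n\dd\N=a_n\sigma_n^2V_n .
\]
Put $w_n\coloneqq\sum_{k\ge n}a_k\sigma_k^2\le2r_n^2$. Then $x_n+w_nV_n$ is a martingale for every $\theta$.

By Lemma~\ref{lem:local} and \eqref{eq:hn},
\[
w_n|\partial V_n|\le Cr_n^2\big(|\nabla^2u(z_n)||\zeta_n|+|\nabla u_{\dot f}(z_n)|+|\nabla u(z_n)||\partial N_n|\big)\le Ce_n .
\]
We make the same computation at $z_{n+1}$, but still bound the derivatives of $u$ and $u_{\dot f}$ by $\Delta_n$ and $\Gamma_n$. This is allowed because $|x_{n+1}-x_n|\le Cr_n(1+|G_n|)$. By \eqref{eq:incr} and $\Delta_n\le C$, both $|\zeta_{n+1}|$ and $r_n|\partial N_{n+1}|$ are at most $\poly(G_n)(\bar\zeta_n+S_n)$. Therefore
\begin{equation}\label{eq:corr}
w_n|\partial V_n|\le Ce_n,\qquad w_{n+1}|\partial V_{n+1}|\le e_n\poly(G_n).
\end{equation}
For fixed $G_0,\dots,G_{n-1}$ these bounds are uniform in $\theta$, so we may differentiate the martingale identity. Thus $\zeta_n+w_n\partial V_n$ is a martingale. Its increments $d_n$ satisfy $|d_n|\le e_n\poly(G_n)$ by \eqref{eq:incr} and \eqref{eq:corr}.

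\textbf{Step 3 (slicing).} We use the slicing argument familiar from linear stochastic equations \cite{Emery}. For $\delta>0$ define stopping times by $t_0\coloneqq0$ and
\[
t_{i+1}\coloneqq\tau\wedge\min\{n>t_i:\Delta_{t_i+1}^2+\dots+\Delta_n^2>\delta\}.
\]
For $t_i<n\le t_{i+1}$ we have
\[
\zeta_n-\zeta_{t_i}=\sum_{t_i\le k<n}d_k-w_n\partial V_n+w_{t_i}\partial V_{t_i}.
\]
By \eqref{eq:corr} and \eqref{eq:BDG}, applied to $e_n\one_{\{t_i\le n<t_{i+1}\}}$,
\[
\|\bar\zeta_{t_{i+1}}\|_p\le\|\bar\zeta_{t_i}\|_p+C\Big\|\Big(\sum_{t_i\le n<t_{i+1}}e_n^2\Big)^{1/2}\Big\|_p .
\]
The square root on the right is at most $C\bar\zeta_{t_i}+\sqrt\delta\,\bar\zeta_{t_{i+1}}+(1+\sqrt{Q_\tau})S_\tau$. Choose $\delta$ small enough to absorb the middle term. By \eqref{eq:Qtau} we get
\[
\|\bar\zeta_{t_{i+1}}\|_p\le C\|\bar\zeta_{t_i}\|_p+C_L\|S_\tau\|_p .
\]
We have $\zeta_0=0$, and \eqref{eq:Qtau} shows that $t_i=\tau$ once $i>(L+C)/\delta$. The claim follows by iterating.
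\end{proof}

The next proposition is the key estimate. Its point is that the factor multiplying $|\dot z|$ is controlled independently of $L$.

\begin{proposition}\label{prop:stage}
Let $z=z(\theta)$ be a deterministic Lipschitz curve and $f=f_\theta$. Put $S\coloneqq(\Gamma(z)^2+S_\tau^2)^{1/2}$. Then
\[
|\dot Z|\le\Xi\,|\dot z|+\Sigma,\qquad\text{where $\Xi$ is tame and }\|\Sigma\|_p\le C_L\|S\|_p .
\]
\end{proposition}

\begin{proof}
Put $\eta\coloneqq|\dot z|+\Gamma(z)$. We have $\dot a_k=0$ unless $2^{-k-1}<\beta<2^{-k}$. This happens for at most one index $k=k_*$, and then $r_{k_*}|\dot a_{k_*}|\le Cr_0|\dot\beta|$.

\textbf{Step 1 (the unstopped walk).} We claim that there is a tame $\Xi_1$ with
\begin{equation}\label{eq:unstopped}
|\dot z_n|\le\Xi_1\eta+|\zeta_n|\qquad\text{for all }n\le J .
\end{equation}
On $\{\beta=1\}$ all $a_k$ vanish. So $x_n=x_0+\sum_{k<n}\sigma_kG_k$, and
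\[
|\dot z_n|\le C|\dot z_0|\Big(1+\sum_k2^{-k}|G_k|\Big).
\]
On $\{\beta<1\}$ we have $\dot z_0=0$. The chain rule gives
\[
\dot r_n=0,\qquad\dot x_n=\zeta_n+\dot a_{k_*}\frac{\partial x_n}{\partial a_{k_*}},
\]
where the last term is absent if $k_*$ does not exist. The points $x_0,\dots,x_{k_*}$ do not depend on $a_{k_*}$. By \eqref{eq:KM}, $|\partial x_{k_*+1}/\partial a_{k_*}|\le r_{k_*}\poly(G_{k_*})$. All later steps have $a_k=0$, so they are untilted and do not change this derivative. The last term is therefore at most $r_0|\dot\beta|\poly(G_{k_*})$. The index $k_*$ is independent of the Gaussians. In both cases \eqref{eq:unstopped} follows from Lemma~\ref{lem:restart}(iii).

\textbf{Step 2 (the last step).} Freeze $n=\tau$ and put
\[
H\coloneqq\max_{k\le n}\big(|\dot z_k|+\Gamma_k\big)+r_0|\dot\beta| .
\]
By \eqref{eq:Deltadot} and $\Delta\le C$, for $k\le n$ we have
\[
r_k|\dot Q_k|\le CH\sum_{i\le k}2^{i-k}\le CH .
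\]
Hence $|\dot\ell_n|\le CH$. Since $\dot\lambda_n=0$ unless $\ell_n\le r_n$, also $r_n|\dot\lambda_n|\le CH$.

Now differentiate \eqref{eq:Abel} with $\lambda=\lambda_n$. We use \eqref{eq:hbounds}, Lemma~\ref{lem:local} and $r_n\sum_{k\le n}|\dot a_k|\le CH$. The result is that $h\coloneqq h_{n,\lambda_n}$ satisfies $r_n\|\dot h\|_*+r_n\|\nabla\dot h\|_*\le CH$. By \eqref{eq:step} and \eqref{eq:KM}, $|\dot Z|\le\poly(G_\tau)H$. Combining this with \eqref{eq:unstopped} and Lemma~\ref{lem:restart}(iii),
\[
|\dot Z|\le\poly(G_\tau)\big((\Xi_0+\Xi_1)\eta+\bar\zeta_\tau+S_\tau\big).
\]
The variable $G_\tau$ is standard Gaussian and independent of $\F_\tau$. Take
\[
\Xi\coloneqq\poly(G_\tau)(\Xi_0+\Xi_1),\qquad\Sigma\coloneqq\Xi\,\Gamma(z)+\poly(G_\tau)(\bar\zeta_\tau+S_\tau).
\]
Then $\Xi$ is tame by H\"older's inequality, and Lemma~\ref{lem:frozen} gives the bound on $\Sigma$.
\end{proof}

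\subsection{Iteration}\label{sec:iteration}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{lem:law}, $\|\Xi\one_{\{\tau<J\}}\|_p\le\|\Xi\|_{2p}(C/L)^{1/(2p)}$. We now fix $L=L(D,\Lambda,p)$ so large that
\begin{equation}\label{eq:contraction}
\|\Xi\one_{\{\tau<J\}}\|_p\le\tfrac12\qquad\text{and}\qquad\Pb(\tau<J)\le\tfrac12 .
\end{equation}
From here on, the constants $C_L$ are ordinary constants.

\textbf{Step 0 (definition of $X^J_f$).} Start from $z^{(0)}\coloneqq(0,1)$. For $k=0,\dots,J$, let $z^{(k+1)}=(x^{(k+1)},r^{(k+1)})$ be the outcome of a stage started at $z^{(k)}$. Different stages use independent randomness, and the same randomness is used for all $f$. Let $\mathcal H_k$ be the $\sigma$-algebra generated by the randomness of stages $0,\dots,k-1$. The superscript $(k)$ on $\tau$, $S$, $z_n$ and $\F_n$ refers to stage $k$.

We have $r^{(k+1)}<r^{(k)}/2$. So the events $A_k\coloneqq\{r^{(k)}\ge2^{-J}\}$ decrease, and we may put $A_k\coloneqq\emptyset$ for $k>J$. A stage with $\tau=J$ ends at a scale below $2^{-J}$. Thus
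\begin{equation}\label{eq:Ak}
A_{k+1}\subset A_k\cap\{\tau^{(k)}<J\}.
\end{equation}
Define
\[
X=X^J_f\coloneqq\sum_{k=0}^J\chi_k\big(x^{(k+1)}-x^{(k)}\big),\qquad\chi_k\coloneqq\cl(2^Jr^{(k)}-1).
\]
This is almost surely Lipschitz in $\theta$. Let $\bar k$ be the last index for which $A_k$ occurs. Then $\chi_k=1$ for $k<\bar k$ and $\chi_k=0$ for $k>\bar k$, so
\begin{equation}\label{eq:X}
X=(1-\chi_{\bar k})\,x^{(\bar k)}+\chi_{\bar k}\,x^{(\bar k+1)} .
\end{equation}

\textbf{Step 1 (the law).} Fix $\theta$. Conditionally on all stages, draw a point $X^*$ with density $\rho_{z^{(J+1)}}$. By Lemma~\ref{lem:law}, its conditional density given $\mathcal H_k$ is $\rho_{z^{(k)}}$. In particular, $X^*$ has density $\rho_{(0,1)}$.

Let $k'$ and $k''$ be the first indices at which $r^{(k)}<2^{1-J}$ and $r^{(k)}<2^{-J}$, respectively. Both are stopping times for $(\mathcal H_k)$. By \eqref{eq:X}, $X$ is a convex combination of $x^{(k')}$ and $x^{(k'')}$. Since $\rho_z\le\Lambda^2g_z$, we obtain $\E|X-X^*|\le C2^{-J}$. This is the first claim of the theorem.

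\textbf{Step 2 (contraction).} Put $b_k\coloneqq\||\dot z^{(k)}|\one_{A_k}\|_p$ and $s_k\coloneqq\|S^{(k)}\one_{A_k}\|_p$. We apply Proposition~\ref{prop:stage} conditionally on $\mathcal H_k$. By \eqref{eq:contraction} and \eqref{eq:Ak},
\[
b_0=0,\qquad b_{k+1}\le\tfrac12b_k+Cs_k,\qquad\big\||\dot z^{(k+1)}|\one_{A_k}\big\|_p\le C(b_k+s_k).
\]
Young's convolution inequality gives $\sum b_k^p\le C\sum s_k^p$.

Now differentiate \eqref{eq:X}. Since $\dot\chi_k=0$ unless $r^{(k)}\le2^{1-J}$, we have $|\dot\chi_k|\le2|\dot z^{(k)}|/r^{(k)}$. Therefore
\[
|\dot X|^p\le C\sum_k\one_{A_k}\bigg[|\dot z^{(k+1)}|^p+|\dot z^{(k)}|^p\Big(1+\frac{|x^{(k+1)}-x^{(k)}|}{r^{(k)}}\Big)^p\bigg].
\]
The last ratio is tame conditionally on $\mathcal H_k$, by Lemma~\ref{lem:law}. We conclude that
\begin{equation}\label{eq:Xdot}
\E|\dot X|^p\le C\sum_ks_k^p .
\end{equation}

\textbf{Step 3 (summing over stages).} Let $\bar S\coloneqq\big(\sum_k(S^{(k)})^2\one_{A_k}\big)^{1/2}$. The variable $S^{(k)}\one_{A_k}$ is $\mathcal H_{k+1}$-measurable, and $\Pb(A_{k+2}|\mathcal H_{k+1})\le\frac12$ by \eqref{eq:contraction} and \eqref{eq:Ak}. Hence
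\[
s_k^p\le2\,\E\big[(S^{(k)})^p\one_{A_k\setminus A_{k+2}}\big]\le2\,\E\big[\bar S^p\one_{A_k\setminus A_{k+2}}\big].
\]
Each outcome belongs to at most two of the sets $A_k\setminus A_{k+2}$, so
\begin{equation}\label{eq:sparse}
\sum_ks_k^p\le4\,\E\bar S^p .
\end{equation}

\textbf{Step 4 (the square function).} List the points $z^{(0)},z^{(0)}_0,\dots,z^{(0)}_J,z^{(1)},z^{(1)}_0,\dots$ in this order as $\mathsf z_j=(\mathsf x_j,\mathsf r_j)$. To $z^{(k)}$ attach the $\sigma$-algebra $\mathcal H_k$ and the event $A_k$. To $z^{(k)}_n$ attach $\mathcal H_k\vee\F^{(k)}_n$ and the event $A_k\cap\{n\le\tau^{(k)}\}$. This defines a filtration $(\mathcal K_j)$ and events $B_j\in\mathcal K_j$ such that $\mathsf z_j$ is $\mathcal K_j$-measurable and
\[
\bar S^2=\sum_j\Gamma(\mathsf z_j)^2\one_{B_j}.
\]
On $B_j$, the conditional density of $X^*$ given $\mathcal K_j$ is at least $cg_{\mathsf z_j}$, by Lemma~\ref{lem:law}. So $|X^*-\mathsf x_j|\le\mathsf r_j$ with conditional probability at least $c$. Lemma~\ref{lem:local} then gives
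\[
\Gamma(\mathsf z_j)\one_{B_j}\le C\,\E\big[\Gamma(X^*,\mathsf r_j)\one_{B_j}\mid\mathcal K_j\big].
\]
Each interval $(2^{-i-1},2^{-i}]$ contains $\mathsf r_j$ for at most two indices $j$ for which $B_j$ occurs. Moreover, the image of $X^*$ in $\T^D$ has a bounded density. By \eqref{eq:Stein} and Lemma~\ref{lem:square}(i),
\[
\|\bar S\|_p\le C\|\mathcal S(X^*)\|_p\le C\|\dot f\|_{-1,p}.
\]
With \eqref{eq:Xdot} and \eqref{eq:sparse}, this gives $\|\dot X\|_p\le C\|f_1-f_0\|_{-1,p}$ for almost every $\theta$. Integrating over $\theta$ proves the second claim.
\end{proof}

\subsection{From periodic functions to measures on a manifold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound holds for every coupling. In this proof constants may also depend on $\X$.

\textbf{Step 1 (reduction to closed manifolds).} The statement is invariant under bi-Lipschitz homeomorphisms, up to changing $\Lambda$ and $K$. So let $\X$ be a smooth manifold. If it has a boundary, its double is bi-Lipschitz to a closed smooth manifold. Let $\hat\mu$ put half of $\mu$ on each copy of $\X$. Then $W_p(\hat\mu,\hat\nu)\le W_p(\mu,\nu)$, and we can compose $T_{\hat\mu}$ with the $1$-Lipschitz map that folds the double onto $\X$. We may therefore assume that $\X$ is closed.

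\textbf{Step 2 (a map from a torus).} Choose smooth vector fields $\xi_1,\dots,\xi_N$ that span every tangent space. For small $\delta$ and every $x\in\X$, the map
\[
t\mapsto e^{t_N\xi_N}\circ\dots\circ e^{t_1\xi_1}(x)
\]
is a submersion near $[-\delta,\delta]^N$. By compactness, the image of the open cube contains a ball around $x$ whose radius does not depend on $x$. Fix a starting point and compose sufficiently many such maps, each with its own variables. Since $\X$ is connected, after rescaling we obtain a submersion $F$, defined near a cube $[0,\frac12]^D$, that maps the open cube onto $\X$. Extend $F$ from this cube evenly and periodically in each variable. This gives a Lipschitz map $F:\T^D\to\X$.

Let $g$ be the periodization of $g_{(0,1)}$, which is smooth and positive. Choose $0\le\psi\in C_c^\infty((0,\frac12)^D)$ with $F(\{\psi>0\})=\X$. Define $\varpi$ and an operator $\mathcal A$ by
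\[
F_\#(g\dd x)=\varpi\,\m,\qquad F_\#(\phi\,\psi\,g\dd x)=(\mathcal A\phi)\,\m .
\]
In local coordinates a submersion is a projection. So $\varpi$ is bounded, and $\mathcal A$ is locally an integration along fibers against a smooth compactly supported weight. It follows that $\mathcal A1$ is smooth and positive, and that $\mathcal A$ is bounded from $W^{1,p'}(\T^D)$ to $W^{1,p'}(\X)$.

\textbf{Step 3 (lifting the densities).} Put $c_0\coloneqq(2\Lambda\|\varpi\|_\infty)^{-1}$. For $\mu=\varrho\,\m\in\mathcal D_\Lambda$ define
\[
f_\mu\coloneqq c_0+\psi\cdot\Big(\frac{\varrho-c_0\varpi}{\mathcal A1}\circ F\Big).
\]
Then $c_0\le f_\mu\le C$, so the $f_\mu$ lie in the class $\mathcal B$ for a suitable new value of $\Lambda$. Also $F_\#(f_\mu g\dd x)=\mu$. In other words, $F$ maps the measure $\rho^{f_\mu}_{(0,1)}$ to $\mu$. We claim that
\begin{equation}\label{eq:neg}
\|f_\mu-f_\nu\|_{-1,p}\le CW_p(\mu,\nu).
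\end{equation}
For a smooth $\phi$ on $\T^D$ put $\Theta\coloneqq\mathcal A(\phi/g)/\mathcal A1$. Then
\[
\int(f_\mu-f_\nu)\phi\dd x=\int\Theta\dd(\mu-\nu),\qquad\|\nabla\Theta\|_{L^{p'}(\m)}\le C\|\phi\|_{W^{1,p'}}.
\]
We use the pointwise inequality \cite[Theorem 3.2]{HK}
\[
|\Theta(x)-\Theta(y)|\le C\,d(x,y)\big(M|\nabla\Theta|(x)+M|\nabla\Theta|(y)\big),
\]
where $M$ is the maximal operator on $\X$. Integrate it against an optimal coupling of $\mu$ and $\nu$. H\"older's inequality, the bounds $\mu,\nu\le\Lambda\m$ and the boundedness of $M$ on $L^{p'}(\m)$ give \eqref{eq:neg}.

\textbf{Step 4 (passing to the limit).} Let $(\mu_i)$ be a dense sequence in $(\mathcal D_\Lambda,W_p)$. Consider the joint law of $(F(X^J_{f_{\mu_i}}))_i$ on the compact space $\X^{\mathbb N}$. Along a subsequence $J\to\infty$, these laws converge narrowly. Realize the limit by Borel maps $T^i:[0,1]\to\X$. By Theorem~\ref{thm:core} and \eqref{eq:neg}, $T^i$ has law $\mu_i$, and $\|d(T^i,T^j)\|_p\le KW_p(\mu_i,\mu_j)$ for a constant $K$.

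For $\mu\in\mathcal D_\Lambda$, let $i_n(\mu)$ be the first index with $W_p(\mu,\mu_i)<2^{-n}$. The sequence $T^{i_n(\mu)}$ has summable increments in $L^p$, so it converges almost everywhere and in $L^p$. Let $T_\mu(\omega)$ be the limit where it exists, and a fixed point of $\X$ elsewhere. This map is jointly Borel and has the required properties.
\end{proof}

\subsection{From Wasserstein curves to path measures}

\begin{proof}[Proof of Corollaries~\ref{cor:paths} and~\ref{cor:adapted}]
Put $Y_t\coloneqq T_{\mu_t}$. For continuous curves in a metric space and $1/p<\alpha<1$, the $W^{\alpha,p}$-energy is comparable to its dyadic version \cite[Theorem 2.2]{LPT}. Applying this to $(\mu_t)$ and using Theorem~\ref{thm:main}, we get
\[
\E\sum_{n\ge0}2^{n(\alpha p-1)}\sum_{k<2^n}d\big(Y_{k2^{-n}},Y_{(k+1)2^{-n}}\big)^p\le C K^p|\mu|^p_{W^{\alpha,p}}<\infty ,
\]
with $C=C(\alpha,p)$. So, almost surely, the dyadic increments of $Y$ at level $n$ are $O(2^{-n(\alpha-1/p)})$. By chaining, the restriction of $Y$ to dyadic times extends to a continuous process $X$. Since $t\mapsto Y_t$ is continuous in $L^p$, we have $X_t=Y_t$ almost surely for each $t$. Hence $\pi\coloneqq\Law(X)$ is a lift satisfying \eqref{eq:lift}. Tonelli's theorem gives $\int|\gamma|^p_{W^{\alpha,p}}\dd\pi\le K^p|\mu|^p_{W^{\alpha,p}}$.

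Every lift has energy at least $|\mu|^p_{W^{\alpha,p}}$. On a compact space, the infimum of the energy over lifts is attained as soon as it is finite \cite[Theorems 1.2 and 1.3]{Abedi1}. This proves Corollary~\ref{cor:paths}. Since $T$ is jointly Borel, the same argument applies conditionally on $\F$ and proves Corollary~\ref{cor:adapted}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sobolev}]
The map $X(x,\omega)=T_{\mu_x}(\omega)$ is bounded and jointly Borel. By Theorem~\ref{thm:main}, its difference quotients in the direction $e_i$ are bounded in $L^p(O'\times[0,1])$, uniformly over $O'\Subset O$. The $p$-th power of the bound is $K^p$ times the $i$-th term of $\mathcal E(\mu)$. Since $p>1$, a subsequence converges weakly. For almost every $\omega$, the limit is the weak derivative $\partial_iX(\cdot,\omega)$. The energy bound follows from weak lower semicontinuity.
\end{proof}

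\section{Counterexamples}\label{sec:counter}

The four examples below prove Proposition~\ref{prop:sharp}. In each of them $\X=\T^D$ with $D\ge2$, and we suppose for a contradiction that $(T_\mu)$ solves Problem~\ref{prob}.

\begin{example}[\textbf{No lower bound on the densities}]
This is a variant of the rotation in \cite[Example 4.4]{Abedi1}. Let $A\coloneqq[0,\frac14]\cup[\frac12,\frac34]\subset\T$. For $\theta\in[0,\frac12]$, let $\mu_\theta$ be the uniform measure on $\{x:x_1-\theta\in A\}$. Then $\mu_\theta\le2\m$, $\mu_0=\mu_{1/2}$ and $W_p(\mu_\theta,\mu_{\theta'})\le|\theta-\theta'|$.

By Kolmogorov's criterion, $\theta\mapsto T_{\mu_\theta}$ has a continuous modification $X$. The continuous path $(X_\theta)_1-\theta$ stays in one component of $A$. But $X_{1/2}=X_0$ almost surely, so its two endpoints differ by $\frac12$ and lie in different components.
\end{example}

\begin{example}[\textbf{No upper bound on the densities}]
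For $0<\delta<\frac14$ and $\theta\in[0,\pi]$, put
\[
b_\theta\coloneqq\delta(\cos\theta,\sin\theta,0,\dots,0),\qquad\mu_\theta\coloneqq\tfrac12\m+\tfrac14\big(\boldsymbol\delta_{b_\theta}+\boldsymbol\delta_{-b_\theta}\big),
\]
where $\boldsymbol\delta_b$ is the Dirac mass at $b$. The curve $Y_\theta\coloneqq\min\{d(T_{\mu_\theta},b_\theta),\delta\}$ is $(K+1)\delta$-Lipschitz in $L^p$. Since $p>1$, it has an absolutely continuous modification with $\|\dot Y_\theta\|_p\le(K+1)\delta$.

We have $\mu_\pi=\mu_0$. So on the event $\{T_{\mu_0}=b_0\}$, which has probability $\frac14$, the path goes from $Y_0=0$ to $Y_\pi=\delta$. Its derivative vanishes almost everywhere outside $\{0<Y_\theta<\delta\}$, and this event has probability at most $C\delta^D$. By H\"older's inequality,
\[
\frac\delta4\le\int_0^\pi\E|\dot Y_\theta|\dd\theta\le\pi(K+1)\,\delta\,(C\delta^D)^{1/p'} .
\]
This is false for small $\delta$.
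\end{example}

\begin{example}[\textbf{The exponent $p=1$}]
Naor and Schechtman \cite{NS} proved that every embedding of $(P(\{0,\dots,n\}^2),W_1)$ into $L^1$ has distortion at least $c\sqrt{\log n}$. Place a rescaled copy of this grid in $[0,\frac14]^2\times\{0\}\subset\T^D$. Let $\phi$ be a mollifier whose radius is at most a quarter of the mesh.

For small $t>0$, the map $\mu\mapsto(1-t)\m+t\,\mu*\phi$ sends all measures on the grid into $\mathcal D_\Lambda$. By Kantorovich--Rubinstein duality, it multiplies $W_1$-distances by factors between $t/2$ and $t$. Compose it with $T$ and with a bi-Lipschitz embedding of $\T^D$ into $\ell_1^{2D}$. The result is an embedding into $L^1$ whose distortion does not depend on $n$, which is impossible.
\end{example}

\begin{example}[\textbf{The exponent $p=\infty$}]
We reduce this case to a Fourier argument of the kind used to exclude bounded linear right inverses of the divergence; compare \cite{BB}. Let $E_n$ be the space of real trigonometric polynomials with mean zero and frequencies in $[-n,n]^D$. If $\phi,\phi'\in E_n$ are small and $\phi'-\phi=-\dv j$ for a smooth field $j$, then the flow of $j/(1+\phi+t(\phi'-\phi))$ shows that $W_\infty(1+\phi,1+\phi')\le2\|j\|_\infty$.

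Thus $\phi\mapsto T_{1+\phi}-T_1$ is Lipschitz from a small ball of $E_n$ into $L^\infty(\Omega;\R^D)\subset L^2(\Omega;\R^D)$. By Rademacher's theorem it has an $L^2$-derivative $\mathsf D$ at some point $\phi_0$. For vector fields $j$ with frequencies in $[-n,n]^D$, put
\[
(R_nj)(x)\coloneqq(1+\phi_0(x))\;\E\big[\mathsf D(-\dv j)\mid T_{1+\phi_0}=x\big].
\]
The operator $R_n$ is linear, vanishes on divergence-free fields, and satisfies $\|R_nj\|_\infty\le4K\|j\|_\infty$. Differentiating the identity $\E\psi(T_{1+\phi})=\int\psi\,(1+\phi)$ for smooth $\psi$ gives $\dv R_nj=\dv j$.

Average $R_n$ over translations and compose it with the Fej\'er mean of order $n$. This gives convolution operators with matrix-valued measures of uniformly bounded total variation. Let $\mathsf m$ be a weak limit point of these measures. For $k\ne0$, we have $\hat{\mathsf m}(k)w=0$ whenever $w\perp k$, and $k^\top\hat{\mathsf m}(k)=k^\top$. In particular $\operatorname{tr}\hat{\mathsf m}(k)=1$.

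By dominated convergence, the average of $\hat{\mathsf m}$ over the lattice cube $n^2e_i+[-n,n]^D$ tends to the atom $\mathsf m(\{0\})$. So this atom has trace $1$. On the other hand, for $l\ne i$ the vector $e_l$ is within $O(1/n)$ of $k^\perp$ for every $k$ in the cube. Hence $\mathsf m(\{0\})e_l=0$. Taking $i=1$ and $i=2$ gives $\mathsf m(\{0\})=0$, a contradiction.
\end{example}

\end{document}
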